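# The Transition from Squares to Rolls in Two-Layer Bénard-Marangoni Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bénard-Marangoni convection in two immiscible liquids between rigid, isothermal plates can pass from stable squares to stable rolls as the temperature difference is raised. This transition has been observed, but cubic amplitude equations for the two-layer problem exclude it. The proof assumes infinite Prandtl number and a flat interface. It applies to a thin lower layer with a much smaller thermal diffusivity, and a much larger conductivity, than the upper one. When the transition lies close to onset, we find its threshold in closed form, and show that any hysteresis is of higher order and that the rolls carry more heat than the squares. This regime differs from that of the experiments, whose threshold we do not compute.

---

Cellular convection has served as a test of theories of pattern selection since the work of Bénard [1]. His cells were driven mainly by surface tension [2], although buoyancy generally contributes as well [3]. When the upper fluid is a second liquid, the motion of both layers must be followed, and the linear theory of this problem is well established [4]. Its nonlinear behaviour is less well understood. Tokaruk, Molteno and Morris [5] found that FC-75 under water convects in squares near onset and changes to rolls at $\epsilon\approx0.7$, with slight hysteresis and a rise in heat flux. Here $\epsilon=\Delta T/\Delta T_c-1$, where $\Delta T$ is the temperature difference between the plates and $\Delta T_c$ its value at onset. Juel *et al.* [6] saw the same sequence with another fluorocarbon. Weakly nonlinear theories [7–9] account for the squares, but not for their replacement by rolls.

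In this paper we derive the transition from the full two-layer equations, for an open set of material parameters. We reduce the equations to an amplitude equation that retains the response of the lower layer to all orders. This response favours squares, but it saturates as the layer is stirred. The nonlinearity of the upper layer favours rolls and continues to grow, so that rolls eventually prevail. A similar competition is known in binary mixtures [10–12], from which we have taken the idea.

The lower liquid has depth $d$, density $\rho$, dynamic viscosity $\mu$, expansion coefficient $\beta$, conductivity $\Lambda$ and diffusivity $\kappa$. A superscript $+$ marks the upper liquid. The interfacial tension falls with temperature at the rate $\gamma$. We use the Boussinesq equations and boundary conditions of Ref. [9], without inertia. The parameters are

$$
\ell=\frac d{d^+},\quad m=\frac\mu{\mu^+},\quad B=\frac{\rho\beta}{\rho^+\beta^+},\quad \Gamma=\frac{\gamma}{\rho^+\beta^+g\,(d^+)^2},\quad \delta=\frac\kappa{\kappa^+},\quad \eta=\frac{\Lambda^+}{\Lambda\,\delta^{3}},
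$$

together with the Rayleigh number $R\propto\Delta T$ of the upper layer. Its Marangoni number is $\Gamma R$.

We scale length by $d^+$, time by $(d^+)^2/\kappa^+$, and temperature by the conductive drop across the upper layer. We write the velocity as $\delta\mathbf u$, with $w=u_z$, and the temperature as $-z+\delta\theta$ above the interface and $\eta\delta^3(-z+\chi)$ below it. With $\tau=\delta^2t$, the exact equations are

$$
\delta^2\partial_\tau\theta+\delta\,\mathbf u\cdot\nabla\theta-w=\nabla^2\theta\qquad(0<z<1),\tag{1}
$$
$$
\delta\,\partial_\tau\chi+\mathbf u\cdot\nabla\chi-w=\nabla^2\chi\qquad(-\ell<z<0),\tag{2}
$$
$$
\theta=\eta\delta^2\chi,\quad\partial_z\chi=\delta\,\partial_z\theta\quad(z=0),\qquad\theta|_{z=1}=\chi|_{z=-\ell}=0.\tag{3}
$$

The velocity is continuous, solenoidal, zero on the plates and tangent to the interface. For every field $\mathbf v$ with these properties it satisfies

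$$
2\langle e(\mathbf u){:}e(\mathbf v)\rangle_++2m\langle e(\mathbf u){:}e(\mathbf v)\rangle_-=R\Big[\langle\theta v_z\rangle_++\eta\delta^2\big(B\langle\chi v_z\rangle_--\Gamma\langle\chi\,\partial_zv_z\rangle_0\big)\Big].\tag{4}
$$

Here $e$ is the rate of strain. The brackets denote a horizontal average, integrated over the upper or lower layer, or taken on the interface. Below, $\|\cdot\|$ is the $H^1$ norm and $C$ is a constant independent of $\delta$.

At $\delta=0$ the upper layer is a Rayleigh-Bénard layer with isothermal boundaries, which drags the lower liquid along. Equation (4) then defines a symmetric map $\theta\mapsto w_0[\theta]$. Let $R_0$ be the largest $R$ for which

$$
Q(\theta)=\langle|\nabla\theta|^2-\bar\theta\,w_0[\theta]\rangle_+
$$

is nonnegative at all wavenumbers, for $\theta$ vanishing at $z=0,1$. From now on $Q$ is evaluated at $R_0$, and we set $R=R_0(1+\delta^2r)$. The critical modes are $\theta_j=\Theta(z)e^{i\mathbf k_j\cdot\mathbf x}$ and $w_j=W(z)e^{i\mathbf k_j\cdot\mathbf x}$, with $|\mathbf k_j|=k$. We normalize them by $W'(0)=-\ell^{-2}$. In the lower layer $W$ solves $(\partial_z^2-k^2)^2W=0$, so

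$$
W=\ell^{-1}[F(s)+O(\ell^2)],\qquad F=s^2(1-s),\qquad s=1+z/\ell.
$$

Continuity of stress then gives $W''(0^+)\simeq(4m/\ell)W'(0)$, and the same holds at any fixed wavenumber. As $\ell\to0$ the interface becomes a no-slip wall, and the upper-layer problem tends to the classical one between rigid plates [13].

We use two published results on that problem. First, its neutral curve has a single minimum, at $k=3.117$, with a simple mode. In this mode $W$ and $\Theta$ have one sign, which is also that of $W''$ and $\Theta'$ at the lower wall [14]. Second, let $g_0^+$ be the cubic self-coupling of a roll, and $g^+(\alpha)$ the coupling between rolls at an angle $\alpha$. Schlüter, Lortz and Busse [15] found that

$$
g^+(\alpha)>g_0^+>0,\qquad g^+(90^\circ)=1.227\,g_0^+,\qquad g^+(60^\circ)=1.416\,g_0^+.\tag{5}
$$

For small $\ell$, therefore, $\Gamma_*=\Theta'(0)/W'(0)$ and $\omega=g^+(90^\circ)/g_0^+-1\approx0.227$ are positive.

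Our results are as follows. Let $m>0$ be arbitrary, and fix $\ell$ below a bound that depends only on $m$. Let $B\ge0$ and $\Gamma\ge\Gamma_*$, not both with equality. Consider flows with period $2\pi/k$ in both horizontal directions. We call a steady state stable if all its eigenvalues, except those due to translations, have negative real parts. We write $\epsilon_0$ for the value of $\epsilon$ at $R=R_0$. There is an $\eta_c>0$ such that, for each $\eta>\eta_c$ and all sufficiently small $\delta$, four statements hold.

**(i)** Squares and rolls bifurcate supercritically at the first instability of conduction. For $0<\epsilon<\epsilon_1$ the squares are stable and the rolls unstable.

**(ii)** For $\epsilon_2\le\epsilon\le\epsilon_3$ the only steady states, of any amplitude, are conduction, squares and rolls. Only the rolls are stable. Here $\epsilon_1$ and $\epsilon_2$ are of order $\delta^2$, and $\epsilon_3/\delta^2$ may be prescribed as large as we please.

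**(iii)** Suppose that $\nu=\eta/\eta_c-1$ is small. In a range of $\epsilon/\delta^2$ that does not shrink with $\nu$, each branch changes stability exactly once. Squares lose stability at $\epsilon_{sr}$ and rolls gain it at $\epsilon_{rs}$. As $\delta\to0$,

$$
\frac{\epsilon_{sr}}{\epsilon_0},\ \frac{\epsilon_{rs}}{\epsilon_0}\ \to\ \frac{I}{H\Phi_0}\Big(g_0^-+\frac I\omega\Big)\nu+O(\nu^2).\tag{6}
$$

At and between these thresholds, the Nusselt numbers of rolls and squares satisfy

$$
\frac{Nu_r-Nu_s}{Nu_s-1}\ \to\ \frac{IJ\,\nu}{4H(g_0^-+I/\omega)}+O(\nu^2)>0.\tag{7}
$$

The constants $\Phi_0,g_0^-,I,H,J$ are positive. Up to relative corrections $O(\ell^2)$, they are the integrals of polynomials in Eqs. (16) and (17).

**(iv)** If $B>0$, there is a value $\Gamma_\delta=\Gamma_*+O(\delta)$ at which (i)–(iii) hold and onset has no hysteresis: no steady convection exists for $\epsilon\le0$. At this value the stable states above also resist oblique rolls at $30^\circ$ and $60^\circ$, which include the disturbances that form hexagons. For small $\nu$, hexagons are unstable at onset. For large enough $\eta$, one may take $\epsilon_2$ to be any fixed multiple of $\epsilon_0$ greater than one.

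We begin the proof by reducing the steady problem to the critical amplitudes. Let $E\chi$ be the harmonic extension of $\chi|_{z=0}$ to the upper layer, vanishing at $z=1$. Write $\theta=\theta^\circ+\eta\delta^2E\chi$, so that $\theta^\circ$ vanishes at $z=0,1$. Equation (2), with the flux condition in (3), becomes

$$
\langle\nabla\chi\cdot\nabla\psi+(\delta\partial_\tau\chi+\mathbf u\cdot\nabla\chi-w)\psi\rangle_-=-\delta\langle\nabla\theta\cdot\nabla E\psi+(\delta^2\partial_\tau\theta+\delta\mathbf u\cdot\nabla\theta-w)E\psi\rangle_+\tag{8}
$$

for all $\psi$ vanishing at $z=-\ell$. Next put $\theta^\circ=\sum_jA_j\theta_j+\theta^\perp$, where the sum includes complex conjugates and $\theta^\perp$ is $L^2$-orthogonal to the critical modes.

At $\delta=0$, the noncritical part of Eq. (1) gives $\theta^\perp=0$. Equation (8) becomes the passive problem

$$
\mathbf u\cdot\nabla\chi-w=\nabla^2\chi,\qquad\chi|_{z=-\ell}=\partial_z\chi|_{z=0}=0,\tag{9}
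$$

in the flow with $w=W\varphi$, where $\varphi=\sum_jA_je^{i\mathbf k_j\cdot\mathbf x}$. Advection is antisymmetric, so Eq. (9) is coercive at every amplitude. The implicit function theorem therefore determines $\theta^\perp=O(\delta)$ and $\chi$ as analytic functions of the amplitudes and parameters, for bounded $A$ and $r$ and small $\delta$.

To obtain the remaining equations, we multiply Eq. (1) by $\bar\theta_j$, integrate by parts, and use the symmetry of Eq. (4). This gives

$$
\langle\bar\theta_j(\delta^2\partial_\tau\theta+\delta\mathbf u\cdot\nabla\theta)\rangle_+=\delta^2r\langle\bar w_j\theta\rangle_++\eta\delta^2[\mathcal L\chi_j+O(\delta^2)],\tag{10}
$$
$$
\mathcal L\chi_j=B\int_{-\ell}^0W\chi_j\,dz+\frac{\Gamma-\Gamma_*}{\ell^2}\,\chi_j(0),
$$

where $\chi_j$ is the Fourier coefficient of $\chi$ at $\mathbf k_j$. The terms in $B$, $\Gamma$ and $\Gamma_*$ describe, respectively, the buoyancy of the lower liquid, the Marangoni stress, and the warming of the upper liquid by the interface.

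The advective term in Eq. (10) has no part of order $\delta$. Such a part would require three wavevectors at $120^\circ$, and would then be proportional to $\int_0^1\Theta(W\Theta'+\frac12W'\Theta)\,dz=0$. At order $\delta^2$ it gives the usual cubic terms. Dividing by $n\delta^2$, where $n=\int_0^1W\Theta\,dz>0$, we obtain equations $X(A)=0$ that are analytic in $\delta$.

On the square cell, a translation makes the two amplitudes real, $A=(a,b)$. Symmetry gives $X=\big(af(a^2,b^2),\,bf(b^2,a^2)\big)$. At $\delta=0$,

$$
f(a^2,b^2)=r-g_0^+a^2-g^+(90^\circ)b^2+\zeta\,\Phi(a^2,b^2),\qquad \zeta=\frac{\eta\ell}n,\quad a\Phi=\frac{\mathcal L\chi_1}\ell.\tag{11}
$$

The function $\Phi$ comes from Eq. (9), with no expansion in amplitude.

This reduction misses no steady state. The maximum principle for the total temperature bounds $|\delta\theta|$. Let $S=\chi-z-\ell$. Testing Eq. (8) with $S$, Eq. (4) with $\mathbf u$, and Eq. (1) with $\theta^\circ$ gives

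$$
\|\chi\|\le C(1+\|\delta\theta\|+\|\delta\mathbf u\|),\quad\|\delta\mathbf u\|\le C(1+\delta^3\|\chi\|),\quad\|\delta\theta\|\le C(\|\delta\mathbf u\|+\delta^3\|\chi\|).
$$

All three norms are thus bounded. It follows that $\delta\theta^\circ$ solves the uncoupled, nonlinear upper-layer problem at $R_0$, with an $H^{-1}$ error $O(\delta^3+\delta^2\|\delta\theta^\circ\|)$.

Testing that equation with $\delta\theta^\circ$ gives $Q(\delta\theta^\circ)\to0$. Any limit of $\delta\theta^\circ$ as $\delta\to0$ is therefore a sum of critical modes whose advective term vanishes. The horizontal mean of this term is $(W\Theta)'$ times the sum of the squared amplitudes, so the limit is zero. The noncritical equations now give $\|\delta\theta^\perp\|\le C(|\delta A|^2+\delta^3)$. Since the cubic coefficients are positive, the critical equations give $|\delta A|^3\le C(\delta^2|\delta A|+\delta^3)$. Hence $A$ is bounded, as required.

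The same equations decide stability. Consider a disturbance $(\hat\theta,\hat\chi)e^{\lambda\tau}$ with $\mathrm{Re}\,\lambda\ge-1$. It may be periodic, or periodic times $e^{i\mathbf q\cdot\mathbf x}$ for one of the oblique wavevectors in (iv). We test the linearized Eq. (1) with $\hat\theta$, and the linearized Eq. (2) with $\eta\delta\hat\chi$. The interface terms cancel by Eq. (3), leaving

$$
\delta^2\lambda\big(\langle|\hat\theta|^2\rangle_++\eta\langle|\hat\chi|^2\rangle_-\big)+Q(\hat\theta^\circ)+\eta\delta\langle|\nabla\hat\chi|^2\rangle_-+i\delta c_1=O(\delta)\|\hat\theta^\circ\|\big(\|\hat\theta^\circ\|+\|\hat\chi\|\big)+O(\delta^2)\|\hat\chi\|^2.
$$

The number $c_1$ comes from advection of $\hat\chi$. It is real and $O(\|\hat\chi\|^2)$. The real part of this identity shows that $\|\hat\chi\|$ and $\|\hat\theta^\circ\|$ are bounded by a multiple of the $L^2$ norm of $\hat\theta^\circ$. The full identity then gives $|\lambda|\le C/\delta$.

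In this range $\delta^2\lambda$ is small and Eq. (8) remains coercive. The elimination can thus be repeated uniformly in $\lambda$, with the result

$$
\big[\tau_0\lambda-\partial X/\partial A+O(\delta|\lambda|)\big]\hat A=0,\qquad\tau_0=n^{-1}\!\int_0^1\Theta^2dz.\tag{12}
$$

For oblique disturbances, $\partial X/\partial A$ is the corresponding matrix for the critical oblique modes. Equation (12) is analytic in $\lambda$ and forces $\lambda$ to be bounded. For conduction, rolls and squares, reflections and translations split it into real scalar equations. By Rouché's theorem each has one bounded root, with the sign of the corresponding eigenvalue of $\partial X/\partial A$.

Nothing occurs at smaller $R$. For a steady state, or a nondecaying disturbance of conduction, testing Eq. (8) with $\chi$ gives $\|\chi\|\le C\|\theta^\circ\|$. Equation (1) then gives $(1-R/R_0)\|\theta^\circ\|^2\le C\delta^2\|\theta^\circ\|^2$, so $\theta^\circ=0$ when $-r$ is large.

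We can now prove (ii). In Eq. (9), $S$ obeys $\mathbf u\cdot\nabla S=\nabla^2S$, with $S=0$ on the plate and $\partial_zS=-1$ on the interface. At any amplitude, therefore,

$$
\langle|\nabla S|^2\rangle_-=-\langle S\rangle_0\le\ell^{1/2}\langle|\nabla S|^2\rangle_-^{1/2}.\tag{13}
$$

A change $\hat{\mathbf u}$ in the flow produces a change $\hat\chi$ satisfying $\mathbf u\cdot\nabla\hat\chi-\nabla^2\hat\chi=-\nabla\cdot(\hat{\mathbf u}S)$. Testing with $\hat\chi$ gives

$$
\langle|\nabla\hat\chi|^2\rangle_-\le\sup|\hat{\mathbf u}|^2\,\langle S^2\rangle_-.\tag{14}
$$

The response of the lower layer, and its derivative with respect to $A$, are thus bounded independently of $A$.

Rescale $A$ by $r^{1/2}$ and $X$ by $r^{3/2}$. The zeros of $X$ stay bounded, and Eq. (11) becomes the cubic equation of the upper layer plus a term that is $O(\zeta/r)$ in $C^1$. Since $\omega>0$, the cubic equation has only unstable conduction, unstable squares and stable rolls, all nondegenerate in the $(a,b)$ plane. These states persist for $r\ge C\zeta$, with no others appearing, and symmetry keeps them on the axes and diagonals. By Eqs. (5) and (14), the rolls also resist the oblique disturbances. All of this persists for small $\delta$ on any bounded interval of $r$, which proves (ii).

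For (i) and (iii) we need the expansion

$$
\Phi=\Phi_0-g_0^-a^2-g^-(90^\circ)b^2+q_{20}a^4+q_{11}a^2b^2+q_{02}b^4+\dots
$$

Each coefficient involves finitely many Fourier modes and depends regularly on $\ell^2$. It is therefore enough to establish strict inequalities in the limit $\ell\to0$. Primes now denote $\partial_s$.

Define $G$ by $G''=-F$ and $G(0)=G'(1)=0$, so that $G=s/12-s^4/12+s^5/20$. Define the operator $\mathcal K$ by

$$
(\mathcal K\psi)''=F\varphi\psi'+k^{-2}F'\,\nabla\varphi\cdot\nabla\psi,\qquad\mathcal K\psi|_{s=0}=(\mathcal K\psi)'|_{s=1}=0.
$$

Equation (9) then gives $\chi/\ell=\sum_{p\ge0}\mathcal K^p(G\varphi)$. Also,

$$
\mathcal L\chi_j/\ell=\int_0^1\Psi'\,(\chi_j/\ell)'\,ds,\qquad\Psi=BG+\xi s,\qquad\xi=(\Gamma-\Gamma_*)/\ell^2 .
$$

Both $\Psi$ and $\Psi'$ are positive for $0<s<1$.

One integration rule generates every term. A profile $\psi(s)$ at wavevector $\mathbf p$, advected by mode $j$, contributes to $(\mathcal K\psi)'$ at $\mathbf p+\mathbf k_j$ the amount

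$$
-A_j\Big[(1+c)\int_s^1F\psi'+cF\psi\Big],\qquad c=\mathbf p\cdot\mathbf k_j/k^2.\tag{15}
$$

Let $Y_1'=FG$ and $Y_2'=2\int_s^1FG'=G'^2$, with $Y_1(0)=Y_2(0)=0$. At second order, two modes at an angle $\alpha$ produce the profile

$$
-A_iA_j\big[2Y_1\cos\alpha+(1+\cos\alpha)Y_2\big],
$$

which is halved if $i=j$. For the third order we introduce four positive functions,

$$
U=\Big(\int_s^1FY_1',\ \int_s^1FY_2',\ FY_1,\ FY_2\Big),
$$

and the combinations

$$
P_1=(3,1,2,2)\cdot U,\quad P_2=(2,0,0,2)\cdot U,\quad P_3=(3,3,2,2)\cdot U,\quad P_4=(1,3,0,1)\cdot U.
$$

Applying Eq. (15) again gives

$$
\begin{gathered}
\Phi_0=\int_0^1\Psi'G',\qquad g_0^-=\int_0^1\Psi'P_1,\qquad g^-(\alpha)=\int_0^1\Psi'\big[P_2+(2P_1-P_2)\cos^2\alpha\big],\\
I\equiv g_0^--g^-(90^\circ)=\int_0^1\Psi'(U_1+U_2+2U_3)>0.
\end{gathered}\tag{16}
$$

The lower layer thus favours squares, whether it acts through surface tension or through buoyancy.

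The fifth order needs no higher profiles. The operator $\mathcal K$ is antisymmetric for the inner product formed from $s$-derivatives. The fifth-order part of $a\Phi$ is therefore the inner product of $\mathcal K^2(\Psi e^{i\mathbf k_1\cdot\mathbf x})$ with $\mathcal K^2(G\varphi)$. Define $\tilde U$ and $\tilde P_i$ as above, starting from $\tilde Y_1'=F\Psi$ and $\tilde Y_2'=2\int_s^1F\Psi'$. These functions are also positive. Equation (15) gives the following $s$-derivatives, with wavevectors in units of $k$.

| wavevector | $\mathcal K^2(G\varphi)$ | $\mathcal K^2(\Psi e^{i\mathbf k_1\cdot\mathbf x})$ |
|---|---|---|
| $(1,0)$ | $-a^3P_1-ab^2P_2$ | $-a^2(\tilde P_1-\tilde U_1)-b^2\tilde U_4$ |
| $(-1,0)$ | $-a^3P_1-ab^2P_2$ | $-a^2\tilde U_1$ |
| $(3,0)$ | $a^3P_3$ | $a^2\tilde P_3$ |
| $(0,\pm1)$ | $-b^3P_1-a^2bP_2$ | $-ab(\tilde U_1+\frac12\tilde U_4)$ |
| $(2,\pm1)$ | $a^2bP_4$ | $ab(\tilde U_1+2\tilde U_2+\frac12\tilde U_4)$ |
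| $(1,\pm2)$ | $ab^2P_4$ | $b^2(\tilde U_2+\frac12\tilde U_4)$ |

Multiplying the two columns and summing, we find

$$
\begin{aligned}
q_{20}&=\int_0^1\big[\tilde P_1P_1+\tilde P_3P_3\big],\\
q_{11}&=\int_0^1\big[\tilde U_4P_1+(\tilde P_1+2\tilde U_1+\tilde U_4)P_2+(2\tilde U_1+4\tilde U_2+\tilde U_4)P_4\big],\\
q_{02}&=\int_0^1\big[(2\tilde U_1+\tilde U_4)P_1+\tilde U_4P_2+(2\tilde U_2+\tilde U_4)P_4\big].
\end{aligned}
$$

The two combinations that we need are $H=q_{20}-q_{02}$ and $J=q_{20}+q_{02}-q_{11}$. They are

$$
H=\int_0^1\tilde U^{\mathsf T}\begin{pmatrix}12&10&8&8\\10&4&8&6\\12&8&8&8\\6&4&6&3\end{pmatrix}U\,ds,\qquad
J=\int_0^1\tilde U^{\mathsf T}\begin{pmatrix}12&8&16&4\\8&4&8&4\\8&8&8&4\\8&8&8&4\end{pmatrix}U\,ds.\tag{17}
$$

Every entry is positive, so $H>0$ and $J>0$. All these inequalities are linear in $(B,\xi)$, so one bound on $\ell$ serves for all $B$ and $\Gamma$.

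Statements (i) and (iii) now follow from Eq. (11). Onset occurs at $r_c=-\zeta\Phi_0$, so $\epsilon/\epsilon_0\to(r-r_c)/(\zeta\Phi_0)$ as $\delta\to0$. The total cubic coefficients $g_0=g_0^++\zeta g_0^-$ and $g(\alpha)=g^+(\alpha)+\zeta g^-(\alpha)$ are positive. Both branches are therefore supercritical, and stable to a change in overall amplitude.

Put $N=a^2+b^2$ and define $D$ by $f(a^2,b^2)-f(b^2,a^2)=(a^2-b^2)D$. The remaining nonzero eigenvalue of $\partial X/\partial A$ is $ND$ for squares and $-ND$ for rolls. Equation (11) gives

$$
D=-(\zeta-\zeta_c)I+\zeta HN+O(N^2),\qquad\zeta_c=\frac{\omega g_0^+}I,\qquad\eta_c=\frac{n\zeta_c}{\ell}.\tag{18}
$$

For $\eta>\eta_c$ we have $D<0$ at onset, which proves (i). For $\eta<\eta_c$ the rolls are already stable there.

Since $H>0$, $D$ increases strictly along both branches in a fixed neighbourhood of onset. For small $\nu$ it has one simple zero on each, at $N=I\nu/H+O(\nu^2)$. On both branches $r-r_c=g_0N+O(\nu^2)$, with $g_0=\zeta(g_0^-+I/\omega)+O(\nu)$. This gives Eq. (6). In particular, the two thresholds differ only by a fraction $O(\nu)$ of their common value.

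For the heat flux, we use the average of $f(a^2,b^2)$ and $f(b^2,a^2)$, which is

$$
r-r_c-\tfrac12[g_0+g(90^\circ)]N+\zeta\big[\tfrac12(q_{20}+q_{02})N^2-Ja^2b^2\big]+O(N^3).
$$

It vanishes for squares. For rolls it equals $-ND/2$, which is $O(\nu^3)$ between the thresholds. Subtracting the two relations at equal $r$ gives

$$
g_0(N_r-N_s)=\tfrac14\zeta JN^2+O(\nu^3).
$$

Integrating the heat flux across the upper layer gives $Nu-1=2n\delta^2N+O(\delta^3)$, and Eq. (7) follows. The simple zeros and strict inequalities persist for small $\delta$, which completes (iii).

To prove (iv), we first remove the quadratic coupling $h$ between modes at $120^\circ$. Its buoyancy part vanishes at $\delta=0$ for every $\ell$, by the same total derivative as in the upper layer. What remains is proportional to $\xi$, and for a thin layer

$$
h=\zeta\xi\int_0^1\big(Y_1-\tfrac12Y_2\big)'\,ds=\tfrac12\zeta\xi\int_0^1G'^2\,ds .
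$$

Thus $h$ has a simple zero at $\Gamma_*$. The zero of the exact coefficient at onset lies at some $\Gamma_\delta=\Gamma_*+O(\delta)$. The strict inequalities above continue to hold there.

Each oblique disturbance contains two critical modes. For small squares, the corresponding eigenvalues of $\partial X/\partial A$ are

$$
-\big[g(30^\circ)+g(60^\circ)-g_0-g(90^\circ)\big]a^2\pm ha+O(a^3).
$$

The upper layer contributes positively to the bracket by Eq. (5), and the lower layer contributes $\zeta g_0^->0$ by Eq. (16). The squares are therefore stable when $h=0$. For $\Gamma$ close to $\Gamma_\delta$ they are stable once $\epsilon>C\delta^2(\Gamma-\Gamma_\delta)^2$.

Equations (5) and (16) also give $g(30^\circ)>g_0$ and $g(60^\circ)>g(90^\circ)$. For small $\nu$ we have $g(90^\circ)=g_0+O(\nu)$, so the rolls in (iii) resist both oblique disturbances. The same reduction on a hexagonal cell gives small hexagons the eigenvalue $2[g(60^\circ)-g_0]a^2>0$ at leading order, so they are unstable.

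Next take $\Gamma=\Gamma_*$ and $\delta=0$, and let $\chi^{(1)}$ be the linear solution of Eq. (9). Then

$$
\sum_j\bar A_j\mathcal L\chi_j=B\langle w\chi\rangle_-=B\langle|\nabla\chi|^2\rangle_-=B\langle\nabla\chi^{(1)}\cdot\nabla\chi\rangle_- .
$$

By the Schwarz inequality, this quantity lies between zero and its linear value. Every nonzero steady state therefore satisfies

$$
r/C\le|A|^2\le C(r-r_c).\tag{19}
$$

Near and below onset, the upper bound confines all steady states to the neighbourhood already analysed. By compactness this remains true for small $\delta$, so there is no subcritical convection.

Finally we show that $\|S\|\to0$ as $|A|\to\infty$. By Eq. (13), a subsequence of $S$ converges weakly to a function that is constant along the streamlines of a limiting planform $\varphi$. In the lower layer $W$ has a single maximum, so each smaller value $y>0$ is taken at two heights. Let $Z(\mathbf x,y)$ be the difference between the values of the limit function at these heights. It vanishes at $y=\max W$ and satisfies

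$$
\nabla\varphi\cdot\nabla Z+k^2\varphi\,y\,\partial_yZ=0.
$$

Multiplying by $\varphi Z$, averaging horizontally and integrating over $y>y_0$ gives

$$
\int_{y_0}^{\max W}\langle|\nabla\varphi|^2Z^2\rangle\,dy+k^2y_0\langle\varphi^2Z^2\rangle_{y=y_0}=0 .
$$

Hence $Z=0$. Letting $y\to0$ shows that the limit function vanishes on the interface, as it does on the plate. Equation (13) then gives $\|S\|\to0$.

Now let $\zeta\to\infty$ with $r/\zeta$ bounded below by a positive constant. Equation (19) makes every nonzero steady state large. By Eq. (14), the correction used in the proof of (ii) improves from $O(\zeta/r)$ to $o(\zeta/r)$. That proof therefore applies whenever $\epsilon/\epsilon_0$ exceeds a fixed number greater than one, which completes (iv).

The closest earlier theory is that of Engel and Swift [9]. It extends the one-layer model of Regnier *et al.* [7] and the liquid-gas model of Golovin *et al.* [8] to two liquids with both driving forces. For the liquids of Ref. [5] it gives hexagons and then squares. It is truncated at cubic order, where stable squares require $g(90^\circ)<g_0$ and stable rolls require the reverse. It therefore cannot give both for one pair of layers. Equation (18) supplies the missing term and fixes its sign.

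The preference for squares next to insulating boundaries is classical [16]. In binary mixtures, squares give way to rolls when convection mixes the slowly diffusing concentration. That transition is known from experiments [10], from quintic amplitude equations [11], and from numerical solutions and model equations [12]. Here the lower layer's temperature plays the part of the concentration. We know of no earlier derivation of the transition for two liquid layers.

Three features agree qualitatively with Ref. [5]: the order of the planforms, the closeness of the two thresholds, and the larger heat flux of the rolls. We do not claim quantitative agreement. In the experiment $\Lambda^+/\Lambda\approx9$ and the lower layer sets the wavelength. Here $\Lambda^+/\Lambda$ is very small, the upper layer sets the wavelength, and the transition occurs at $\epsilon=O(\delta^2)$. The value $0.70$ remains to be computed, and its mechanism may differ. We have also not determined the sign of $\epsilon_{sr}-\epsilon_{rs}$, which requires the seventh order, nor treated long-wavelength modulations.

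In summary, the two-layer Bénard-Marangoni equations have a transition from stable squares to stable rolls for an open set of material parameters. It occurs because the lower layer's preference for squares saturates while the upper layer's preference for rolls does not. Near onset the threshold is given by Eq. (6), and the rolls carry the extra heat given by Eq. (7).

---

[1] H. Bénard, Rev. Gén. Sci. Pures Appl. **11**, 1261 (1900).

[2] J. R. A. Pearson, J. Fluid Mech. **4**, 489 (1958).

[3] D. A. Nield, J. Fluid Mech. **19**, 341 (1964).

[4] R. W. Zeren and W. C. Reynolds, J. Fluid Mech. **53**, 305 (1972); E. N. Ferm and D. J. Wollkind, J. Non-Equilib. Thermodyn. **7**, 169 (1982).

[5] W. A. Tokaruk, T. C. A. Molteno and S. W. Morris, Phys. Rev. Lett. **84**, 3590 (2000); arXiv:patt-sol/9807001.

[6] A. Juel, J. M. Burgess, W. D. McCormick, J. B. Swift and H. L. Swinney, Physica D **143**, 169 (2000).

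[7] V. Regnier, P. C. Dauby, P. Parmentier and G. Lebon, Phys. Rev. E **55**, 6860 (1997).

[8] A. A. Golovin, A. A. Nepomnyashchy and L. M. Pismen, J. Fluid Mech. **341**, 317 (1997).

[9] A. Engel and J. B. Swift, Phys. Rev. E **62**, 6540 (2000).

[10] P. Le Gal, A. Pocheau and V. Croquette, Phys. Rev. Lett. **54**, 2501 (1985); E. Moses and V. Steinberg, Phys. Rev. Lett. **57**, 2018 (1986).

[11] T. Clune and E. Knobloch, Phys. Rev. A **44**, 8084 (1991).

[12] H. W. Müller and M. Lücke, Phys. Rev. A **38**, 2965 (1988); B. Huke, M. Lücke, P. Büchel and Ch. Jung, J. Fluid Mech. **408**, 121 (2000); B. Huke and M. Lücke, arXiv:physics/0603203.

[13] At each wavenumber this is a regular perturbation, in $\ell/m$, of an ordinary boundary value problem. The neutral curve lies above that for a stress-free interface, so its minimum cannot escape to $k=0$ or $\infty$. Only the angles $30^\circ$, $60^\circ$ and $90^\circ$ are used. The one resonant harmonic, at $60^\circ$, has no component along the critical mode, so its coefficient is also continuous in $\ell$.

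[14] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Oxford, 1961), Ch. II.

[15] A. Schlüter, D. Lortz and F. Busse, J. Fluid Mech. **23**, 129 (1965). The first inequality in Eq. (5) is their result that rolls resist rolls of any other orientation. At infinite Prandtl number their reciprocal heat-flux slopes for rolls, squares and hexagons are $0.69942$, $0.77890$ and $0.89360$. These are proportional to $g_0^+$, $[g_0^++g^+(90^\circ)]/2$ and $[g_0^++2g^+(60^\circ)]/3$, which gives the quoted ratios. References [14] and [15] supply the only numerical inputs to the proof.
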